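\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\e}{\mathrm e}
\newcommand{\saw}[1]{\bigl(\!\bigl(#1\bigr)\!\bigr)}

\title[Sign patterns for all real exponents]{Sign patterns of real powers of infinite products: all real exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\emergencystretch=2em
\begin{abstract}
Schlosser and Zhou conjectured sign patterns for the coefficients of $P(q)^\delta$, where $P$ is a Borwein product $G_p$ or one of five products $Q_5,Q_6,Q_8,Q_{10},Q_{12}$. Padhi recently settled the last four conjectures, which concern bounded ranges of $\delta$ for $Q_8$, $Q_{12}$, $G_7$ and $G_{11}$. We treat every real $\delta$ and every prime $p$.
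\begin{itemize}[leftmargin=1.5em]
\item For all these products and all real $\delta$ the signs are ultimately periodic, with exactly one exception: the power $\delta=5/2$ of the Rogers--Ramanujan product $Q_5$.
\item For $Q_8$ and $Q_{12}$ we give the ultimate signs explicitly for every real $\delta$. For $Q_{12}$ there are two new thresholds, $16/15$ and $9/8$.
\item We determine all real $\delta$ for which $Q_{12}^\delta$ has a sign pattern from the first coefficient on, and all for which $Q_8^\delta$ has one of length $8$.
\item Every weakly holomorphic modular function with real coefficients on a congruence subgroup has ultimately periodic signs. This gives a proof of a conjecture of L.~Wang.
\end{itemize}
The proofs study the common zeros, in the profinite integers, of all the amplitudes of the circle method.
\end{abstract}

\maketitle

\section{Introduction}
Let $\epsilon:\Z\to\Z$ be even and periodic, with $\epsilon(0)=0$. We call $P(q)=\prod_{r\ge1}(1-q^r)^{\epsilon(r)}$ a \emph{balanced product}, and for real $\delta$ we write
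\[
P(q)^\delta=\exp(\delta\log P(q))=\sum_{n\ge0}c_\delta(n)q^n .
\]
The conjectures of Schlosser and Zhou \cite{SZ} concern the Borwein products $G_L=(q;q)_\infty/(q^L;q^L)_\infty$ with $L$ prime, the product $Q_6=(q,q^5;q^6)_\infty$, and
\[
Q_5=\frac{(q,q^4;q^5)_\infty}{(q^2,q^3;q^5)_\infty},\quad
Q_8=\frac{(q,q^7;q^8)_\infty}{(q^3,q^5;q^8)_\infty},\quad
Q_{10}=\frac{(q,q^9;q^{10})_\infty}{(q^3,q^7;q^{10})_\infty},\quad
Q_{12}=\frac{(q,q^{11};q^{12})_\infty}{(q^5,q^7;q^{12})_\infty}.
\]
A series has a \emph{sign pattern of length $M$} if, in each residue class modulo $M$, its coefficients are all $\ge0$ or all $\le0$. Its signs are \emph{ultimately periodic} if the sequence of signs of its coefficients, with values in $\{-1,0,1\}$, is periodic from some point on.

Padhi \cite{P} decided the conjectured patterns for $Q_8$, $Q_{12}$, $G_7$ and $G_{11}$. All the exponents there lie in $[-2,5]$. We ask what happens on the whole real line.

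\subsection*{Results}
\begin{theorem}\label{thm:main}
Let $P$ be $G_p$ for a prime $p$, or one of $Q_5,Q_6,Q_8,Q_{10},Q_{12}$, and let $\delta$ be real. The signs of $P^\delta$ are ultimately periodic if and only if $(P,\delta)\ne(Q_5,5/2)$. For $Q_5^{5/2}$ and every $M\ge1$, both signs occur infinitely often among the coefficients with $n\equiv-1\pmod M$.
\end{theorem}

In the next two theorems, an entry equal to $0$ means that the coefficient vanishes.

\begin{theorem}\label{thm:8}
Let $P=Q_8$ and $\delta\ne0$. For all large $n$, $c_\delta(n)$ has the sign of
\[
\begin{cases}
\cos\frac{3\pi n}4&\text{if }\delta>0,\ n\not\equiv2\pmod4,\\
(\delta-1)\cos\frac{\pi n}8&\text{if }0<\delta<\frac83,\ n\equiv2\pmod4,\\
\sin\frac{\pi n}4&\text{if }\delta\ge\frac83,\ n\equiv2\pmod4,\\
\cos\frac{\pi(n+\delta)}4&\text{if $\delta<0$ and this cosine is not zero.}
\end{cases}
\]
In the remaining cases $\delta$ is a negative integer, and the sign is that of $0$, $\cos\frac{\pi(n-2)}8$ or $\cos\frac{\pi(n+1+\delta)}4$ according as $\delta=-1$, $\delta=-2$ or $\delta\le-3$.
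\end{theorem}

\begin{theorem}\label{thm:12}
Let $P=Q_{12}$ and $\delta\ne0$. For all large $n$, $c_\delta(n)$ has the sign of
\[
\begin{cases}
\cos\frac{5\pi n}6&\text{if }\delta>0,\ n\not\equiv3\pmod6,\\
(\delta-1)\cos\frac{\pi n}{18}&\text{if }0<\delta<\frac98,\ n\equiv\pm3\pmod{18},\\
(\delta-1)\sin\frac{\pi n}2\cos\frac{7\pi n}{24}&\text{if }0<\delta<\frac{16}{15},\ n\equiv9\pmod{18},\\
\sin\frac{\pi n}2&\text{in all other cases with }\delta>0,\\
\cos\frac{\pi(n+2\delta)}6&\text{if $\delta<0$ and this cosine is not zero.}
\end{cases}
\]
In the remaining cases $2\delta$ is a negative integer, and the sign is that of $\cos\frac{\pi(n-1)}{12}$, $0$ or $\cos\frac{\pi(n+1+2\delta)}6$ according as $\delta=-\frac12$, $\delta=-1$ or $\delta\le-\frac32$.
\end{theorem}

Combined with \cite{P} and \cite{HL}, these give the exact ranges in which a pattern holds for all $n\ge0$. As in \cite{P}, let $\delta_1=-0.64411\ldots$ be the root in $(-1,0)$ of $c_\delta(22)$ for $Q_{12}$.

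\begin{theorem}\label{thm:exact}
Let $\delta$ be real.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item $Q_{12}^\delta$ has a sign pattern of some length if and only if $\delta\in[-1,\delta_1]\cup\{-\frac12,0,1\}\cup[2,3]$.
\item $Q_8^\delta$ has a sign pattern of length $8$ if and only if $\delta\in[-1,\frac{7-\sqrt{73}}2]\cup\{0,1\}\cup[\frac83,4]$. Outside $(0,\frac83)$, the only further exponent with a pattern of any length is $\delta=-2$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} shows that ultimate periodicity can fail for a real power of a balanced product. The next theorem restricts where it can fail.

\begin{theorem}\label{thm:gen}
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item Let $f$ be holomorphic on $\HH$, meromorphic at the cusps and invariant under a congruence subgroup. If its Fourier coefficients are real, their signs are ultimately periodic.
\item For every balanced product $P$, the set of real $\delta$ for which the signs of $P^\delta$ are not ultimately periodic is bounded and contains no integer.
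\item For all positive integers $L$ and $\delta$, the signs of $G_L^\delta$ are ultimately periodic, and the least period is divisible by $L$.
\end{enumerate}
\end{theorem}

Part (c) was conjectured by Wang \cite[\S1]{W}, who proved it for $\delta(L-1)\le24$, for $L=2$, and for prime $L$ with $\delta\in\{1,3\}$.

We do not make ``large $n$'' explicit. We also leave open which $\delta\in(0,\frac83)$ give $Q_8^\delta$ a longer pattern valid from $n=0$, and we do not classify the patterns valid from $n=0$ for $G_p$.

\subsection*{The mechanism}
The circle method writes $c_\delta(n)$ as a sum of Bessel functions of decreasing growth, each multiplied by a periodic amplitude. The first amplitude that does not vanish at $n$ fixes the sign. Since the amplitudes are periodic, they are functions on the profinite integers $\Zh$. Let $\cZ\subseteq\Zh$ be the set of their common zeros. By compactness, the signs are ultimately periodic whenever $\cZ$ is open.
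\begin{itemize}[leftmargin=2em]
\item \emph{Congruence subgroups.} Galois symmetry makes $\cZ$ open.
\item \emph{Non-integral powers of $G_p$.} Here $\cZ$ is empty, by arithmetic properties of Dedekind sums.
\item \emph{$Q_5^{5/2}$.} The involution $h\mapsto h^{-1}$ cancels every amplitude at $n=-1$, although no coefficient vanishes.
\end{itemize}

\subsection*{Organisation}
\begin{itemize}[leftmargin=2em]
\item \S\S\ref{sec:circle}--\ref{sec:cusps} give the periodicity criterion and compute the amplitudes.
\item \S\ref{sec:812} proves Theorems~\ref{thm:8}--\ref{thm:exact}.
\item \S\ref{sec:gen} proves Theorem~\ref{thm:gen}.
\item \S\S\ref{sec:Gp}--\ref{sec:rest} prove Theorem~\ref{thm:main}.
\end{itemize}

\subsection*{Relation to earlier work}
Reading signs from the circle method goes back to Richmond and Szekeres \cite{RS}. It was applied to real powers by Schlosser and Zhou \cite{SZ} and by He and Li \cite{HL}, in both cases under an upper bound on the exponent. The competition between a correction term and a cusp of larger denominator, and the threshold $8/3$, are due to Padhi \cite{P}. Theorem~\ref{thm:8} extends \cite[Thm.~1.6]{P} from two residue classes and $2<\delta<8/3$ to all classes and all $\delta$. Ultimate signs of $Q_{12}^\delta$ on $(-1,0)$ are also treated in \cite{HL}. The exponent $5/2$ lies in the gap between the two intervals $[1,2.424\ldots]$ and $[2.571\ldots,4]$ on which \cite{HL} proves patterns for $Q_5$.

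Integer powers of particular eta and theta quotients are studied in \cite{BHK,BHHK,BBHK,W}. Gun and Oesterl\'e \cite{GO} showed that a modular function with a pole has nonzero coefficients along some progression. Proposition~\ref{prop:expansion} is a weak form of Zuckerman's formula \cite{Z}. The symmetry $n\mapsto u^2n$ used in \S\ref{sec:gen} is familiar from the study of congruences; see Radu \cite{Radu}.

Our arguments need no machine computation. The computer-assisted results of \cite{P,HL} are used only in Theorem~\ref{thm:exact}.

\section{The circle method and a criterion for periodicity}\label{sec:circle}

Write $e(x)=\e^{2\pi ix}$ and $q=e(\tau)$. Call a holomorphic function $f$ on $\HH$ \emph{automorphic} if it transforms by a unitary character under a subgroup of finite index in $SL_2(\Z)$ and grows at most exponentially at the cusps. Rational translates of automorphic functions are automorphic.

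For $x=h/k$ in lowest terms choose $\gamma=\begin{psmallmatrix}h&b\\k&d\end{psmallmatrix}\in SL_2(\Z)$. Then $\gamma^{-1}(x+z)=-d/k-1/(k^2z)$, so the Fourier series of $f\circ\gamma$ gives an expansion
\[
f(x+z)=\sum_\lambda f[x,\lambda]\,e(\lambda/z).
\]
We call $\lambda$ the \emph{rate} of a term. The terms with $\lambda>0$ form the \emph{polar part} at $x$.

Up to unimodular factors there are only finitely many functions $f\circ\gamma$. Hence the following hold uniformly in $x$, where $D_x=\{x+z:\Ima z>k^2|z|^2\}$ are the pairwise disjoint Ford discs.
\begin{itemize}[leftmargin=2em]
\item The polar part has boundedly many terms, with bounded coefficients and rates $O(k^{-2})$.
\item The polar part is bounded outside $D_x$, and $f$ minus the polar part is bounded in $D_x$.
\item $f$ is bounded on the set of $\tau$ with $\Ima\tau\le1$ that lie in no Ford disc.
\end{itemize}

Now let $f=\sum_{n\ge n_0}c(n)e((n+\kappa)\tau)$ be automorphic, with $\kappa$ and all $c(n)$ real. Then $a(x,\lambda)=e(-\kappa x)f[x,\lambda]$ depends only on $x\bmod1$, and $a(-x,\lambda)=\overline{a(x,\lambda)}$. For $\lambda>0$ define the \emph{amplitude}
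\[
A_\lambda(n)=\sum_{x\in\Q/\Z}a(x,\lambda)\,e(-nx).
\]
The sum is finite, so $A_\lambda$ is real and periodic. It extends to a locally constant function on $\Zh=\prod_p\Z_p$. Only finitely many rates exceed any given positive number.

\begin{proposition}\label{prop:expansion}
Fix $\lambda_0>0$ and put $\nu=n+\kappa$. As $n\to\infty$,
\[
c(n)=2\pi\sum_{\lambda>\lambda_0}A_\lambda(n)\sqrt{\lambda/\nu}\;I_1\big(4\pi\sqrt{\lambda\nu}\big)+O\big(\e^{4\pi\sqrt{\lambda_0n}}\big).
\]
In particular, if $A_\lambda\ne0$ on a residue class on which all amplitudes of larger rate vanish, then $\sgn c(n)=\sgn A_\lambda(n)$ for all large $n$ in the class.
\end{proposition}

\begin{proof}
Integrate $f(\tau)e(-\nu\tau)$ over a period on the line $\Ima\tau=y=\sqrt{\lambda_0/n}$. Let $X$ be the set of cusps having a rate $>\lambda_0$. It is finite modulo $1$, so we can fix $\rho>0$ smaller than half the distance between any two of its points.

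For each $x\in X$, subtract from $f$ on the segment $|\Rea\tau-x|\le\rho$ the polar terms at $x$ of rate $>\lambda_0$. Since $|e(\lambda/z)|\le\e^{2\pi\lambda/y}$ on the line, the three facts above show that what remains is $O(\e^{2\pi\lambda_0/y})$. Its contribution lies within the stated error.

A subtracted term contributes $a(x,\lambda)e(-nx)\int_{-\rho+iy}^{\rho+iy}e(\lambda/z-\nu z)\,dz$. Prolong both ends of the path vertically to $-i\infty$, at a cost $O(\e^{2\pi\nu y})$. The integral becomes $-2\pi i$ times the residue at $0$, which equals
\[
4\pi^2\lambda\sum_{j\ge0}\frac{(4\pi^2\lambda\nu)^j}{j!\,(j+1)!}=2\pi\sqrt{\lambda/\nu}\,I_1(4\pi\sqrt{\lambda\nu}).
\]
The last assertion follows by taking $\lambda_0<\lambda$ and using $I_1(t)\sim\e^t/\sqrt{2\pi t}$.
\end{proof}

\begin{lemma}\label{lem:const}
A finite sum $g$ of automorphic functions whose polar part vanishes at every $x\in\Q$ is constant.
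\end{lemma}

\begin{proof}
Choose a common group $\Gamma$ and write $g=\sum g_\psi$ according to the distinct characters $\psi$ of $\Gamma$ that occur. By linear independence of characters, each $g_\psi$ is a finite linear combination of functions $g\circ\gamma$ with $\gamma\in\Gamma$. So $g_\psi$ is unbounded at only finitely many points of $\Q\cup\{\infty\}$. As the $\Gamma$-orbits there are infinite, it is bounded at all of them. Then $|g_\psi|$ is a bounded subharmonic function on the punctured compact surface $\Gamma\backslash\HH$. Hence $|g_\psi|$ is constant, and so is $g_\psi$.
\end{proof}

We apply this to
\[
g_{r,M}(\tau)=\sum_{n\equiv r\,(M)}c(n)e((n+\kappa)\tau)=\frac1M\sum_{v=0}^{M-1}e\Big(-\frac{(r+\kappa)v}M\Big)f\Big(\tau+\frac vM\Big),
\]
whose polar coefficients are
\begin{equation}\label{eq:proj}
g_{r,M}[x,\lambda]=\frac{e(\kappa x)}M\sum_{v=0}^{M-1}e(-rv/M)\,a(x+v/M,\lambda).
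\end{equation}

\begin{proposition}[periodicity criterion]\label{prop:crit}
Let $\cZ=\{n\in\Zh:A_\lambda(n)=0\text{ for all }\lambda>0\}$. If $\cZ$ is open, in particular if it is empty, then $\sgn c(n)$ is ultimately periodic.
\end{proposition}

\begin{proof}
The set $\cZ$ is also closed, so it is a union of classes modulo some $M$. The sum over $v$ in \eqref{eq:proj} is the mean of $A_\lambda(n)e(nx)$ over $n\equiv r\pmod M$. It therefore vanishes if this class lies in $\cZ$. By Lemma~\ref{lem:const}, $c(n)=0$ for all large $n\in\cZ$.

The complement of $\cZ$ is compact, so finitely many of the open sets $\{A_\lambda\ne0\}$ cover it. Let $\lambda_1$ be the least rate used, and enlarge $M$ to a common period of all $A_\lambda$ with $\lambda\ge\lambda_1$. Proposition~\ref{prop:expansion} then applies to every class modulo $M$ outside $\cZ$.
\end{proof}

\section{Cusp structure of the products}\label{sec:cusps}

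Let $P$ be balanced, let $L$ be a period of $\epsilon$, and put
\[
\omega=\frac L4\sum_{r=1}^L\epsilon(r)B_2(r/L),\qquad U=q^\omega P,\qquad \Lambda(\tau)=2\pi i\omega\tau+\log P(q),
\]
where $B_2$ is the Bernoulli polynomial. The function $U$ is a product of integer powers of Siegel functions and eta quotients of weight $0$, so it is a modular unit on some $\Gamma(N)$ \cite{KL}. For $\gamma\in\Gamma(N)$ the function $\Lambda\circ\gamma-\Lambda$ is a constant in $2\pi i\Z$. Hence $f=\e^{\delta\Lambda}$ is automorphic, with $\kappa=\delta\omega$ and $c(n)=c_\delta(n)$.

If $\epsilon(1)=1$, logarithmic differentiation shows that $n!\,c_\delta(n)$ is a polynomial in $\Z[\delta]$ with leading term $(-\delta)^n$. Consequently
\begin{equation}\label{eq:val}
v_\ell\big(n!\,c_\delta(n)\big)=n\,v_\ell(\delta)\qquad\text{for every prime $\ell$ and every $\delta\in\Q$ with }v_\ell(\delta)<0.
\end{equation}

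For the rest of this section $P$ belongs to one of two families.
\begin{itemize}[leftmargin=2em]
\item $P=Q_L$ with $L=5,8,12$. Here $\epsilon=\chi=\big(\frac L\cdot\big)$, and $\omega=\frac15,\frac12,1$ respectively.
\item $P=G_p$ with $L=p$ prime and $\delta>0$. Here $\omega=(1-p)/24$, and we put $\chi=1$.
\end{itemize}
In both, $\Lambda'/2\pi i=\omega-\sum_n\sum_{d\mid n}\epsilon(d)\,d\,q^n$ is a classical Eisenstein series of weight $2$ on $\Gamma_0(L)$ with character $\chi$ \cite[Ch.~4]{DS}. For $Q_L$ it vanishes at the cusps $h/k$ with $L\nmid k$, and for $G_p$ the unit $U$ vanishes at those cusps. So $f$ has no polar part there. Integration gives constants $C_\gamma$ with
\[
\Lambda(\gamma\tau)=\chi(h)\Lambda(\tau)+C_\gamma,\qquad \gamma=\begin{psmallmatrix}h&b\\k&d\end{psmallmatrix}\in\Gamma_0(L).
\]
With $\saw{t}$ the sawtooth function, define
\[
s_\epsilon(h,k)=\sum_{r=1}^{k-1}\epsilon(r)\saw{\tfrac rk}\saw{\tfrac{rh}k}.
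\]

\begin{lemma}\label{lem:phase}
Let $L\mid k$, $k>0$, $x=h/k$ and $q'=e(-d/k-1/(k^2z))$. Then
\begin{gather}
\log P(e(x+z))=-2\pi i\omega z-\frac{2\pi i\chi(h)\omega}{k^2z}-\pi i\,s_\epsilon(h,k)+\chi(h)\log P(q'),\label{eq:transf}\\
C_\gamma=2\pi i\omega\,\frac{h+\chi(h)d}k-\pi i\,s_\epsilon(h,k).\label{eq:C}
\end{gather}
\end{lemma}

\begin{proof}
The transformation of $\Lambda$ gives \eqref{eq:transf} with the constant $C_\gamma-2\pi i\omega(h+\chi(h)d)/k$ in place of $-\pi is_\epsilon(h,k)$. To identify this constant, note that the Mellin transform of $y\mapsto\log P(e(x+iy))$ is
\[
-\frac{\Gamma(w)}{(2\pi k)^w}\sum_{r=1}^{k-1}\epsilon(r)\,\zeta(w,r/k)\sum_{j\ge1}\frac{e(jrx)}{j^{w+1}} .
\]
The constant term as $y\to0$ is the residue at $w=0$, namely $-\sum_r\epsilon(r)\saw{r/k}\log(1-e(rx))$. Now $\log(1-e(t))=\log|2\sin\pi t|+\pi i\saw t$, and the real parts cancel under $r\mapsto k-r$.
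\end{proof}

Put $m=|\delta\omega|$. Let $\delta'=-|\delta|$ for $Q_L$ and $\delta'=\delta$ for $G_p$. Multiplying \eqref{eq:transf} by $\delta$ and exponentiating, we obtain
\begin{equation}\label{eq:A}
A_\lambda(n)=\sum_{\substack{L\mid k,\ 0\le j<m\\(m-j)/k^2=\lambda}}c_{\delta'}(j)\,K_k(j,n),\qquad
K_k(j,n)=\sum_he\Big(-\frac{\delta s_\epsilon(h,k)}2-\frac{nh+j\bar h}k\Big).
\end{equation}
Here $h$ runs over the units modulo $k$ with $\chi(h)\delta\omega<0$, and $\bar h$ is the inverse of $h$. Note that $c_{\delta'}(0)=1$ and $c_{\delta'}(1)=-\delta'$.

For $G_p$ we have $s_\epsilon(h,k)=s(h,k)-s(h,k/p)$, where $s$ is the Dedekind sum. For $Q_L$ the definition gives
\[
s_\epsilon(-h,k)=-s_\epsilon(h,k),\qquad s_\epsilon(\bar h,k)=\chi(h)s_\epsilon(h,k),\qquad s_\epsilon(1,k)=4\omega/k .
\]
In particular $s_\epsilon(h,k)=0$ if $\chi(h)=-1$ and $h^2\equiv1\pmod k$. All other values that we need follow from these symmetries and the table below.
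\begin{center}
\begin{tabular}{cccccccc}
\toprule
$L$&$5$&$5$&$8$&$8$&$12$&$12$&$12$\\
$(h,k)$&$(2,5)$&$(3,10)$&$(3,16)$&$(7,16)$&$(11,24)$&$(5,36)$&$(5,48)$\\
\midrule
$s_\epsilon(h,k)$&$3/25$&$11/25$&$1/2$&$-1/8$&$-1/6$&$2/3$&$1$\\
\bottomrule
\end{tabular}
\end{center}
For instance, $s_\epsilon(5,36)=2(221+91+187-7-55-5)/36^2$ and $s_\epsilon(5,48)=2(437+19+187+221+77+91+115+5)/48^2$.

\section{The products $Q_8$ and $Q_{12}$: proofs of Theorems~\ref{thm:8}--\ref{thm:exact}}\label{sec:812}

By Proposition~\ref{prop:expansion} it suffices to find the first nonzero amplitude in \eqref{eq:A}. For $\delta=\pm1$ we also use the vanishing theorems of \cite{RS,AB}:
\[
c_1(4n+2)=c_{-1}(4n+3)=0\ \text{ for }Q_8,\qquad c_1(6n+3)=c_{-1}(6n+5)=0\ \text{ for }Q_{12}.
\]

\subsection{Negative exponents}
Let $L\in\{8,12\}$ and $\delta<0$. Then
\[
K_L(j,n)=2\cos\frac{2\pi(n+j-2m)}L,\qquad K_{2L}(0,n)=2\big(1+(-1)^n\big)\cos\frac{\pi(n-2m)}L .
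\]
The sign is that of $K_L(0,n)$ unless $n-2m\equiv L/4\pmod{L/2}$. This congruence forces $2m\in\Z$, and there are three cases.
\begin{itemize}[leftmargin=2em]
\item If $m\ge3/2$, then $m-1>m/4$. The next amplitude is $|\delta|K_L(1,n)\ne0$.
\item If $(L,\delta)=(8,-2)$ or $(12,-\frac12)$, then $m\le1$ and $n$ is even. The next amplitude is $K_{2L}(0,n)\ne0$.
\item If $\delta=-1$, the coefficient vanishes.
\end{itemize}

\subsection{Positive powers of $Q_8$}
Here $m=\delta/2$, and
\[
K_8(j,n)=2\cos\frac{3\pi(n+j)}4,\qquad K_{16}(0,n)=4\cos\frac{\pi(n+\delta)}2\cos\frac{\pi n}8 .
\]
The first amplitude decides unless $n\equiv2\pmod4$. In that case the two competing terms are
\[
\sqrt2\,\delta\sin\frac{\pi n}4\ \text{ at rate }\frac{\delta-2}{128}\ \ (\text{if }\delta>2),\qquad -4\cos\frac{\pi\delta}2\cos\frac{\pi n}8\ \text{ at rate }\frac\delta{512}.
\]
For $\delta>8/3$ the first has the larger rate. For $\delta=8/3$ the rates agree, and the absolute values are $8\sqrt2/3$ and $\sqrt2$, so the first decides again. For $\delta<8/3$, $\delta\ne1$, the second decides, and $-\cos(\pi\delta/2)$ has the sign of $\delta-1$. This proves Theorem~\ref{thm:8}. \qed

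\subsection{Positive powers of $Q_{12}$}
Here $m=\delta$ and $K_{12}(j,n)=2\cos(5\pi(n+j)/6)$. The first amplitude decides unless $n\equiv3\pmod6$. Pairing $h$ with $-h$ gives
\begin{align*}
K_{24}(0,n)&=4\cos\tfrac{\pi n}2\cos\tfrac{\pi n}{12},\\
K_{36}(0,n)&=4\cos\big(\tfrac{2\pi\delta}3+\tfrac{\pi n}3\big)\cos\tfrac{\pi n}{18}+2\cos\tfrac{17\pi n}{18},\\
K_{48}(0,n)&=4\cos\big(\pi\delta+\tfrac{\pi n}2\big)\cos\tfrac{7\pi n}{24}+4\cos\tfrac{\pi n}2\cos\tfrac{5\pi n}{24}.
\end{align*}
For $n\equiv3\pmod6$ the first of these vanishes. Three terms remain in competition.
\begin{center}
\begin{tabular}{ccl}
\toprule
$(j,k)$&$144\lambda$&contribution to $A_\lambda(n)$\\
\midrule
$(1,12)$&$\delta-1$&$\delta\sin\frac{\pi n}2$\quad(if $\delta>1$)\\[2pt]
$(0,36)$&$\delta/9$&$-2\big(1+2\cos\frac{2\pi\delta}3\big)\cos\frac{\pi n}{18}$\\[2pt]
$(0,48)$&$\delta/16$&$-4\sin\pi\delta\,\sin\frac{\pi n}2\cos\frac{7\pi n}{24}$\\
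\bottomrule
\end{tabular}
\end{center}
Let $\delta\ne1$. If $n\equiv\pm3\pmod{18}$, the second line decides for $\delta<9/8$ and the first for $\delta>9/8$. At $\delta=9/8$ the first decides, because $2(\sqrt2-1)<9/8$.

If $n\equiv9\pmod{18}$, the second line vanishes. The third decides for $\delta<16/15$ and the first for $\delta>16/15$. At $\delta=16/15$ the first decides, because $4\sin(\pi/15)<16/15$.

On $(0,2)$ both $-(1+2\cos(2\pi\delta/3))$ and $-\sin\pi\delta$ have the sign of $\delta-1$. This proves Theorem~\ref{thm:12}. \qed

\subsection{Proof of Theorem~\ref{thm:exact}}
The case $\delta=0$ is trivial. For the other listed exponents the patterns are known: see \cite[Thm.~1.6]{HL} for $Q_{12}^{-1/2}$, \cite{Hi} for $Q_8^{\pm1}$, and \cite[Thms.~1.5, 1.7, 1.10]{P} for the rest. Conversely, if a pattern of any length exists, no coefficient can have the sign opposite to the ultimate sign of its class.

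(a) For $Q_{12}$ we have $c_\delta(2)=\binom\delta2$ and $c_\delta(4)=\binom\delta4$. Compare with Theorem~\ref{thm:12}.
\begin{itemize}[leftmargin=2em]
\item If $0<\delta<1$, then $c_\delta(2)<0$, whereas the ultimate sign is $+$.
\item If $\delta\in(-\frac12,0)\cup(1,2)\cup(3,\infty)$, then $c_\delta(4)>0$, whereas the ultimate sign is $-$.
\item If $\delta_1<\delta<-\frac12$, the ultimate pattern is $+++++------+$. It does not hold for all $n$, by \cite[Thm.~1.10]{P}.
\item If $\delta=-t<-1$, the ultimate signs are nonzero and are reversed by $n\mapsto n+6$. But $c_\delta(0)>0$, and $c_\delta(6)=\binom{t+5}6-t^2>0$. Indeed, the convex function $(t+1)\cdots(t+5)-720t$ vanishes at $t=1$ and has positive slope there.
\end{itemize}

(b) For $Q_8$ we have
\[
c_\delta(3)=-\frac{\delta(\delta+1)(\delta-4)}6,\qquad c_\delta(4)=\frac{\delta(\delta+1)(\delta^2-7\delta-6)}{24}.
\]
By Theorem~\ref{thm:8}, $c_\delta(3)$ has the wrong sign for $\delta>4$, and $c_\delta(4)$ has the wrong sign for $\frac{7-\sqrt{73}}2<\delta<0$. For $\delta<-1$, $\delta\ne-2$, the ultimate signs are nonzero and are reversed by $n\mapsto n+4$, while $c_\delta(0)$ and $c_\delta(4)$ are positive. Finally, for $\delta=-2$ and for $\delta\in(0,\frac83)\setminus\{1\}$, some ultimate sign is reversed by $n\mapsto n+8$. This excludes length $8$. \qed

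\section{General products: proof of Theorem~\ref{thm:gen}}\label{sec:gen}

\subsection{Congruence subgroups}
After replacing $\tau$ by a multiple, we may assume that $f=\sum c(n)q^n$ is invariant under $\tau\mapsto\tau+1$ and under $\Gamma(N)$. We take $\kappa=0$ and show that $\cZ$ is open.

Write the polar terms of $f\circ\gamma$ as $F_j(\gamma)e(-j\tau/N)$ with $j\ge1$. Each $F_j$ is a function on $SL_2(\Z/N\Z)$, and only finitely many are nonzero. Their values generate a finitely generated field $E$, so $E\cap\Q(\mu_\infty)$ is a number field. Replacing $N$ by $NN'$ replaces each $j$ by $jN'$ and does not change $E$. We may therefore assume that
\begin{itemize}[leftmargin=2em]
\item $E\cap\Q(\mu_\infty)\subseteq\Q(\mu_N)$;
\item whenever $F_j\ne0$, every prime factor of $j$ divides $N$.
\end{itemize}
The amplitude $A_\lambda(n)$ is the sum, over the pairs $(j,k)$ with $j/(Nk^2)=\lambda$, of
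\[
S(j,k;n)=\frac1{N^2}\sum_{\substack{h,d\bmod Nk\\hd\equiv1\ (k)}}F_j\begin{pmatrix}h&(hd-1)/k\\k&d\end{pmatrix}e\Big(\frac{jd-Nnh}{Nk}\Big),
\]
since each cusp modulo $1$ occurs $N^2$ times in this sum. If $u$ is a unit modulo $Nk$ and $u\equiv1\pmod N$, the substitution $(h,d)\mapsto(uh,u^{-1}d)$ permutes the pairs and does not change the matrix modulo $N$. We write $n_p$ for the component of $n\in\Zh$ in $\Z_p$.

\emph{Step 1 (Galois symmetry).} Let $u\in\Zh^\times$ with $u\equiv1\pmod N$. There is an automorphism of $E(\mu_\infty)$ over $E$ that raises every root of unity to the power $u$. By the substitution, it sends $S(j,k;n)$ to $S(j,k;u^2n)$. Hence $u^2\cZ=\cZ$.

\emph{Step 2 (components near $0$).} Let $p\mid N$, and choose $g$ such that $p^g$ exceeds every $j$ that occurs. We claim that $S(j,k;n)$ does not change as $n_p$ varies in $p^g\Z_p$. If $p^g\nmid k$ this is clear, because $S$ depends only on $n\bmod k$.

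If $p^g\mid k$, apply the substitution with $u^{-1}=1+wNk/p^g$. For $n_p\in p^g\Z_p$, it multiplies the term $(h,d)$ by $e(jdw/p^g)$. Since $p\nmid d$ and $p^g\nmid j$, averaging over $w\bmod p^g$ gives $S(j,k;n)=0$. This proves the claim.

\emph{Step 3 (primes not dividing $N$).} Write $k=k_1k_2$, where $k_1$ is composed of primes dividing $N$ and $(k_2,N)=1$. By our assumption on $j$, the rate $\lambda$ determines both $k_2$ and $\lambda_1=j/(Nk_1^2)$. Split $(h,d)$ by the Chinese remainder theorem, and replace $h$ by $k_1h$ in the factor modulo $k_2$. That factor becomes the same Kloosterman sum for all pairs $(j,k_1)$:
\[
A_\lambda(n)=B(\lambda_1,k_2;n)\sum_{h\in(\Z/k_2\Z)^\times}e\Big(\frac{\lambda_1\bar h-nh}{k_2}\Big).
\]
Here $\lambda_1$ is read modulo $k_2$. The factor $B$ depends on $n$ only through $(n_p)_{p\mid N}$. For fixed $\lambda_1$, it depends on $k_2$ only modulo a power of $N$.

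If $k_2$ is prime, the Kloosterman sum is congruent to $-1$ modulo $1-e(1/k_2)$, so it is not zero. By Dirichlet's theorem, $n\in\cZ$ if and only if all the $B(\lambda_1,k_2;n)$ vanish. Thus membership of $\cZ$ depends only on $(n_p)_{p\mid N}$.

Now let $n\in\cZ$. By Steps 1--3, $\cZ$ contains every $n'$ such that, for each $p\mid N$,
\[
n'_p\in\{u^2n_p:u\in1+N\Z_p\}\ \text{ if }n_p\ne0,\qquad n'_p\in p^g\Z_p\ \text{ if }n_p=0 .
\]
These $n'$ form a neighbourhood of $n$. Proposition~\ref{prop:crit} now gives (a).

\subsection{Large exponents}
For integer $\delta$, part (a) applies to $U^\delta$. It remains to treat large $|\delta|$. Passing to $1/P$ if necessary, we take $\delta>0$. We may assume that $P\ne1$ and that $P$ is not a series in $q^d$ for any $d>1$, since otherwise $P=P_1(q^d)$ with $P_1$ balanced.

At each cusp $x=h/k$,
\[
\log P(e(x+z))=-2\pi i\omega z+2\pi i\mu_x/z+\theta_x+\Phi_x,
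\]
where $\Phi_x$ is a power series in $e(-1/(Nk^2z))$ without constant term. The nonconstant unit $U$ has a pole, and $\mu_x=O(k^{-2})$. So $\mu=\max\mu_x$ is positive and is attained at finitely many points $x_1,\dots,x_r$ modulo $1$. All other $\mu_x$ are at most some $\mu'\in(0,\mu)$.

Write the $\Phi_{x_i}$ as series in a common variable $X=e(-\alpha/z)$. They are distinct, for $\Phi_{x_i}=\Phi_{x_j}$ would make $P$ invariant under translation by $x_i-x_j$. The Wronskian of the functions $\exp(\delta\Phi_{x_i})$ with respect to $X$ is
\[
\exp\Big(\delta\sum_i\Phi_{x_i}\Big)\Big(\delta^{\binom r2}\prod_{i<j}(\Phi'_{x_j}-\Phi'_{x_i})+\text{lower powers of }\delta\Big).
\]
Let $J$ be the order of the product at $X=0$. For large $\delta$ the Wronskian has order at most $J$, so every nontrivial linear combination of these functions has order less than $J+r$.

When $\delta$ is also so large that $\delta\mu-\alpha(J+r)>\delta\mu'$, the coefficient of $X^j$ in
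\[
\sum_ie(-nx_i)\,\e^{\delta\theta_{x_i}}\exp(\delta\Phi_{x_i})
\]
equals $A_{\delta\mu-\alpha j}(n)$ for each $j<J+r$. Hence $\cZ$ is empty. This proves (b).

\subsection{Wang's conjecture}
Periodicity in (c) is a case of (b). Let $L\ge2$. By the transformation law of $\eta$, the largest rate of $G_L^\delta$ at $h/k$ is $\frac\delta{24k^2}\big((k,L)^2/L-1\big)$. This is maximal only for $k=L$. So the first amplitude $A$ is a nonzero linear combination of the functions $e(-nh/L)$ with $(h,L)=1$.

Let $\sigma$ be the ultimate sign function and $M$ its least period. Then $A\sigma=|A|$ has positive mean. Hence $\sigma$ has a nonzero Fourier coefficient at a fraction of exact denominator $L$, and $L\mid M$. \qed

\section{The Borwein products}\label{sec:Gp}

For $\delta<0$ all coefficients of $G_p^\delta$ are positive, and integer $\delta$ is covered by Theorem~\ref{thm:gen}. By Proposition~\ref{prop:crit}, the following completes the case $P=G_p$ of Theorem~\ref{thm:main}.

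\begin{proposition}\label{prop:Gp}
For $G_p^\delta$ with $\delta>0$ and $\delta\notin\Z$, the set $\cZ$ is empty.
\end{proposition}

The first amplitude is $K_p(0,n)$. For $p=2$ it is $(-1)^n$. For $p=3$ it is $2\cos(\pi\delta/18+2\pi n/3)$, which can vanish only for integer $\delta$. From now on $p\ge5$.

\subsection{Dedekind sums}
We use the following facts from \cite{RG}. The number $12k\,s(h,k)$ is an integer, and $12|s(h,k)|\le12s(1,k)=k-3+2/k$. For pairwise coprime positive integers $u,v,w$, Rademacher's three-term law states that
\begin{equation}\label{eq:three}
12\big(s(w\bar v,u)+s(u\bar w,v)+s(v\bar u,w)\big)=\frac{u^2+v^2+w^2}{uvw}-3 .
\end{equation}
The integers $D(h)=12p\,s(h,p)$ satisfy $D(\bar h)=D(h)=-D(-h)$ and
\[
D(h)\equiv0\pmod3,\qquad D(h)\equiv p+1-2\big(\tfrac hp\big)\pmod8,\qquad D(h)\equiv h+\bar h\pmod p .
\]
Moreover $D(1)=(p-1)(p-2)$ and $D(2)=(p-1)(p-5)/2$.

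\begin{lemma}\label{lem:gcd}
The integers $(D(h)-D(h'))/12$, for $h,h'$ prime to $p$, have no common prime factor.
\end{lemma}

\begin{proof}
Suppose that the prime $\ell$ divides them all. The congruence modulo $8$ shows that $\ell\ne2$. Put $\ell^*=9$ if $\ell=3$ and $\ell^*=\ell$ otherwise. Taking $h'=-h$ gives $\ell^*\mid D(h)$ for all $h$. From $D(1)-2D(2)=3(p-1)$ we get $\ell\mid p-1$, and then the value of $D(1)$ gives $\ell^*\mid p-1$.

For $\gamma=\begin{psmallmatrix}h&b\\p&d\end{psmallmatrix}$, formula \eqref{eq:C} reads
\[
C_\gamma=-\frac{2\pi i}{24}\cdot\frac{(p-1)(h+d)+D(h)}p .
\]
The last fraction is an integer divisible by $\ell^*$. Hence $f=\exp(24\Lambda/\ell^*)$ is invariant under all such $\gamma$. These matrices generate $\Gamma_0(p)$ modulo $\pm1$: Rademacher's generators \cite{Rad} have upper right entry $1$, and conjugation by the Fricke involution turns this into lower left entry $-p$.

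So $f$ is a modular function on $\Gamma_0(p)$ with rational coefficients. Their denominators are bounded, by \cite[Thm.~3.52]{Sh} applied to the product of $f$ with a large power of the discriminant $\Delta$. This contradicts \eqref{eq:val} for the exponent $24/\ell^*$.
\end{proof}

\begin{lemma}\label{lem:pos}
If $p\ge7$ and $0<\delta\le24/(p-1)$, then $\sum_{h=1}^{p-1}\cos(\pi\delta s(h,p))>0$.
\end{lemma}

\begin{proof}
The terms are $\cos(2\pi my_h)$, where $m=\delta(p-1)/24\le1$ and $y_h=|D(h)|/(p(p-1))$.

\emph{The case $p\ge37$.} By Minkowski's theorem, for each $h$ there are coprime integers $1\le v\le w$ with $h\equiv\pm(w/v)^{\pm1}\pmod p$ and $v+w\le\sqrt{2p}\le(p+9)/5$. Put $Y=(p^2+v^2+w^2)/(pvw)$, so that $2\le p/(vw)\le Y\le(p+2)/(vw)$. By \eqref{eq:three},
\[
(p-1)y_h\le|Y-3|+v+w-6+2/v+2/w .
\]
We claim that $y_h\le1/\min(vw,5)$ whenever $vw\ge2$.

If $v=1$, then $Y>3$, and the right side is at most $(p+4)/w+w-6$. This is at most $(p-1)/w$ for $w\le5$. By convexity it is at most $(p-1)/5$ for $5\le w\le(p+4)/5$.

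If $v\ge2$, put $t=v+w-2$. Then $3\le t\le(p-1)/5$ and $vw\ge2t$. The right side is at most
\[
\max\Big(t-1,\ \frac{p+2}{2t}+t-5\Big)\le\frac{p-1}5,
\]
by convexity on $\frac52\le t\le\frac{p+2}5$. This proves the claim.

Since $y_2\le y_1/2$, the six residues $\pm1,\pm2,\pm\bar2$ contribute at least $2\cos2\theta+4\cos\theta\ge-3$, where $\theta=\pi my_1\in[0,\pi]$. At most four other residues have $vw=3$, and each contributes at least $-\frac12$. At most four have $vw=4$, and their terms are nonnegative. Every remaining term is at least $\cos(2\pi/5)>0.3$. The sum therefore exceeds $-5+0.3(p-15)>0$.

\emph{The case $p\le31$.} The table lists $|D(h)|$ for $2\le h\le(p-1)/2$, computed by reciprocity. Each nonzero value occurs twice, and $0$ occurs once. All these $y_h$ are less than $\frac12$, so half of the sum is at least $-1+\sum_{h=2}^{(p-1)/2}\cos2\pi y_h$. The last column is a lower bound for this number.
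\begin{center}
\begin{tabular}{rlc}
\toprule
$p$&$|D(h)|$&bound\\
\midrule
$7$&$6$&$0.2$\\
$11$&$30,\ 18$&see below\\
$13$&$48,\ 12,\ 0$&$1.0$\\
$17$&$96,\ 60,\ 12,\ 0$&$1.0$\\
$19$&$126,\ 66,\ 54,\ 18$&$1.3$\\
$23$&$198,\ 126,\ 102,\ 42,\ 6$&$1.7$\\
$29$&$336,\ 216,\ 156,\ 84,\ 48,\ 36,\ 0$&$4.1$\\
$31$&$390,\ 210,\ 198,\ 90,\ 78,\ 30,\ 6$&$5.3$\\
\bottomrule
\end{tabular}
\end{center}
For $p=11$, half of the sum is $\cos15t+2\cos5t+2\cos3t$ with $0<t\le6\pi/55$. If $t\le\pi/10$, it is at least $-1+2\cos(3\pi/10)>0$. Otherwise $\cos15t>0$, and the other terms are at least $2\cos(6\pi/11)+2\cos(18\pi/55)>0$ in total.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:Gp}}
Fix $n\in\Zh$. We exhibit an amplitude that does not vanish at $n$.

\emph{Case 1 ($\delta$ irrational).} The rate $(m-j)/k^2$ determines $j$ and $k$, so it suffices to show that $K_k(0,n)\ne0$ for some $k$. We have $12s_\epsilon(1,k)\ge k-k/p-2$ and $s_\epsilon(-1,k)=-s_\epsilon(1,k)$. For $2\le h\le k/2$, reciprocity gives $12|s(h,k)|\le k/h+h+3\le k/2+5$. Hence, for large $k$ and all $h\not\equiv1\pmod k$,
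\[
12s_\epsilon(1,k)-12s_\epsilon(h,k)\ge k\Big(\frac12-\frac2p\Big)-7\ge\frac k{10}-7 .
\]
The number $\xi=e(-\delta/24)$ is not a root of unity. So $\Q(\xi)$ has an absolute value with $\|\xi\|>1$; if $\xi$ is algebraic, this is Kronecker's theorem. Extend it to the algebraic closure.

The term $h$ of $K_k(0,n)$ is a root of unity times $e(-\delta/24k)^{12ks_\epsilon(h,k)}$, so its absolute value is $\|\xi\|^{12s_\epsilon(h,k)}$. Once $\|\xi\|^{k/10-7}>k$, the term $h=1$ outweighs the sum of the others.

In the remaining cases $\delta=a/b$ in lowest terms with $b>1$, and
\[
K_p(j,n)=\sum_{h=1}^{p-1}e\Big(-\frac{aD(h)}{24bp}-\frac{nh+j\bar h}p\Big).
\]

\emph{Case 2 ($p\mid b$).} Let $\zeta=e(1/24bp)$. The term $h$ of $K_p(0,n)$ is a power of $\zeta$ with exponent congruent to $-a(h+\bar h)$ modulo $p$. Only $h=1$ has $h+\bar h\equiv2$. Since $1,\zeta,\dots,\zeta^{p-1}$ are linearly independent over $\Q(\zeta^p)$, we get $K_p(0,n)\ne0$.

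From now on $p\nmid b$. Choose integers $\alpha,\beta$ with $24b\alpha+p\beta=1$, and put $u=a\alpha$ and $\phi(h)=e(-a\beta D(h)/24b)$. Then
\begin{equation}\label{eq:split}
K_p(j,n)=\sum_{h=1}^{p-1}\phi(h)\,e\Big(-\frac{(u+n)h+(u+j)\bar h}p\Big).
\end{equation}
Any $p-1$ of the $p$th roots of unity are linearly independent over $\Q(\mu_{24b})$. So \eqref{eq:split} vanishes only if $\phi$ sums to zero on each fibre of the map $h\mapsto(u+n)h+(u+j)\bar h\bmod p$.

\emph{Case 3 ($p\nmid a$ or $p\nmid n$).} Take $j=0$. At most one of $u$ and $u+n$ is divisible by $p$. If one is, the map is injective and $K_p(0,n)\ne0$.

Otherwise the fibres are $\{h,r\bar h\}$, where $r=u/(u+n)\bmod p$. Suppose that $K_p(0,n)=0$. Since $\phi(\bar h)=\phi(h)$, we obtain
\[
\phi(rh)=-\phi(h)\qquad\text{for all }h .
\]
Hence $r$ has even order in the cyclic group $(\Z/p\Z)^\times$, so $-1\equiv r^t$ for some $t$. Then $\phi(h)^{-1}=\phi(-h)=(-1)^t\phi(h)$, and $\phi(h)^2$ does not depend on $h$. As $(a\beta,b)=1$, it follows that $b$ divides every $(D(h)-D(h'))/12$. This contradicts Lemma~\ref{lem:gcd}.

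\emph{Case 4 ($p\mid a$, $p\mid n$ and $m>1$).} Consider the rate $(m-1)/p^2$. In \eqref{eq:A} it arises from $(j,k)=(1,p)$ and from at most one other pair, which has $j=0$. So the amplitude is $-\delta K_p(1,n)$ plus an algebraic integer. By \eqref{eq:split},
\[
\delta K_p(1,n)=\sum_h\delta\phi(h)\,e(-\bar h/p).
\]
The numbers $e(-\bar h/p)$ form a basis of $\Z[\mu_{24bp}]$ over $\Z[\mu_{24b}]$, and $\delta\phi(h)$ is not integral. So the amplitude is not an algebraic integer, and in particular it is not zero.

\emph{Case 5 ($p\mid a$, $p\mid n$ and $m\le1$).} Here $K_p(0,n)=\sum_h\cos(\pi\delta s(h,p))$. For $p\ge7$ this is positive by Lemma~\ref{lem:pos}. For $p=5$ it equals $2+2\cos(\pi\delta/5)$, which is not zero because $\delta\notin\Z$. \qed

\section{The remaining products: end of the proof of Theorem~\ref{thm:main}}\label{sec:rest}

Theorems~\ref{thm:8} and~\ref{thm:12} cover $Q_8$ and $Q_{12}$. For the other three products we may assume $\delta\notin\Z$, by Theorem~\ref{thm:gen}. Except for $Q_5^{5/2}$, we show that the coefficients are positive or that $\cZ$ is empty.

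\subsection{The product $Q_6$}
For $\delta<0$ all coefficients are positive. For $\delta>0$ we use $U=\eta(\tau)\eta(6\tau)/(\eta(2\tau)\eta(3\tau))$. The largest rate at $h/k$ is
\[
\frac\delta{24k^2}\Big(\frac{(k,2)^2}2+\frac{(k,3)^2}3-\frac{(k,6)^2}6-1\Big).
\]
This is maximal only for $k=2$. So the first amplitude is a nonzero multiple of $(-1)^n$.

\subsection{The product $Q_{10}$}
We have $Q_{10}(q)=Q_5(q)Q_5(q^2)$. Apply \eqref{eq:transf} for $Q_5$ at $x+z$ and at $2x+2z$. The polar cusps are the $h/k$ with $5\mid k$ and $\chi(h)\delta<0$. The largest rate there is $|\delta|/(10k^2)$ for odd $k$ and $3|\delta|/(5k^2)$ for even $k$.

At $k=10$ the rates have the form $3|\delta|/500-j/100$ with $j\in\Z$. As $\delta\notin\Z$, none of them equals the rate $|\delta|/250$ at $k=5$. All rates with $k>10$ are smaller than both leading rates. So the leading terms at $k=10$ and $k=5$ give two separate amplitudes. Adding the phases of the two factors, we find that they are
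\[
\begin{aligned}
&2\cos\frac{\pi(8\delta+15n)}{25}\quad\text{and}\quad2\cos\frac{\pi(20n-\delta)}{25}&&(\delta>0),\\
&2\cos\frac{\pi(6\delta+5n)}{25}\quad\text{and}\quad2\cos\frac{\pi(7\delta+10n)}{25}&&(\delta<0).
\end{aligned}
\]
If both vanish, then $8\delta,\delta\in\frac12+\Z$ in the first case, and $6\delta,7\delta\in\frac12+\Z$ in the second. Both are impossible.

\subsection{The product $Q_5$ with $\delta\ne5/2$}
Here $m=|\delta|/5$. For $\delta<0$,
\[
K_5(0,n)=2\cos\frac{2\pi(n-2m)}5,\qquad K_{10}(0,n)=2\cos\frac{\pi(n-2m)}5 .
\]
If the first vanishes, the second does not, and $8m$ is an odd integer. The rate $m/100$ is then shared with no other term, since that would require $j=3m/4$.

For $\delta>0$,
\[
K_5(j,n)=2\cos\frac{\pi(3m+4n+6j)}5,\qquad K_{10}(0,n)=2\cos\frac{\pi(11m+3n)}5 .
\]
Suppose that $K_5(0,n)=0$. Then $6m$ is an odd integer, and $m\ne\frac12$ by assumption. If $m\in\{\frac16,\frac56\}$, then $11m\notin\frac12+\Z$, so the amplitude $K_{10}(0,n)$ is not zero. If $m>1$, then $K_5(1,n)\ne0$. Its rate could be shared only with a pair $(0,5t)$ such that $m=t^2/(t^2-1)$. This would force $t^2-1\mid6$, hence $t=2$ and $6m=8$, which is even.

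\subsection{The exception}
Let $P=Q_5$ and $\delta=5/2$. Then $m=\kappa=\frac12$, and the amplitudes are the sums $K_k(0,n)$ with $5\mid k$, at the distinct rates $1/(2k^2)$.

\begin{lemma}\label{lem:cancel}
$K_k(0,-1)=0$ for every multiple $k$ of $5$.
\end{lemma}

\begin{proof}
Let $\gamma=\begin{psmallmatrix}h&b\\k&d\end{psmallmatrix}\in\Gamma_0(5)$ with $\chi(h)=-1$. Then $U^5\circ\gamma=\e^{5C_\gamma}U^{-5}$. Ramanujan's identity (see \cite{Duke})
\[
U^{-5}-11-U^5=\big(\eta(\tau)/\eta(5\tau)\big)^6
\]
has a right side invariant under $\Gamma_0(5)$. This forces $\e^{5C_\gamma}=-1$. By \eqref{eq:C},
\[
\tfrac52\,s_\epsilon(h,k)\equiv\frac{h-d}k+\frac12\pmod1 .
\]
The term $h$ of $K_k(0,-1)$ is $e(-\frac54s_\epsilon(h,k)+h/k)$. Since $s_\epsilon(d,k)=-s_\epsilon(h,k)$, its quotient by the term $d=\bar h$ is $e(-\frac52s_\epsilon(h,k)+(h-d)/k)=-1$. So the terms cancel in pairs.
\end{proof}

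Fix $M\ge1$ and let $g=g_{-1,M}$. By \eqref{eq:proj}, the polar coefficient of $g$ at the cusp $0$ and rate $1/(2k^2)$ is $K_k(0,-1)/M$ if $k\mid M$, and $0$ otherwise. By Lemma~\ref{lem:cancel}, $g(iy)$ is therefore bounded as $y\to0$.

Suppose that the coefficients $c_{5/2}(n)$ with $n\equiv-1\pmod M$ are eventually all $\ge0$, or eventually all $\le0$. By monotone convergence they are absolutely summable. Then $g$ is bounded on $\HH$, so it is constant by Lemma~\ref{lem:const}. As $\kappa=\frac12$, all these coefficients vanish. But \eqref{eq:val} with $\ell=2$ shows that $c_{5/2}(n)\ne0$ for every $n$.

Hence both signs occur infinitely often in the class $-1\bmod M$. Since $M$ is arbitrary, the signs of $Q_5^{5/2}$ have no ultimate period. This completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
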